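# The minimal order of a canonical system equivalent to a quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarbrough proved that a canonical system or Schrödinger operator on a graph with $k$ edges can be rewritten as a canonical system of order $4k$ on an interval or half line. We construct a rewriting of order $2\nu$, where $\nu$ is an explicit invariant of the vertex conditions; in Scarbrough's setting $\nu\le k$. For all Sturm–Liouville and Dirac coefficients, no smaller order is possible. For Kirchhoff and $\delta$ conditions we compute $\nu$ from the topology of the graph. We also answer Scarbrough's question on rewriting a non-compact quantum graph as a Sturm–Liouville system on a half line. A local rewriting as a limit point system is in general impossible, but for Schrödinger operators a non-local unitary equivalence always exists.

## 1. Introduction

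### 1.1. Previous results

Scarbrough [S, Theorems 5.1, 6.4, 7.2] rewrites a canonical system or Schrödinger operator on a graph with $k$ edges, compact or not, as a canonical system of order $4k$ with separated boundary conditions. This gives a resolvent formula and a spectral representation with a $2k\times2k$ Weyl function. He leaves open whether a Sturm–Liouville operator on a non-compact graph can be rewritten as a Sturm–Liouville system on a half line.

To my knowledge, $4k$ is the best order known in this generality. For Sturm–Liouville operators on compact graphs, related reductions appear in [CW, Bo], and they give order $2k$ for bipartite graphs. The expansion theory of a *given* first order system is known in great generality [AMM, Mo], but it does not say which systems represent a given graph.

Lower bounds on the order follow from eigenvalue multiplicities. For compact graphs with standard vertex conditions, Kac and Pivovarchik [KP] found the largest multiplicity that occurs as the coefficients vary; see also [DKP]. Such bounds concern special coefficients, since the spectrum is generically simple [F].

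### 1.2. Setting

Write $J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}$ in every even dimension. Direct sums of such matrices are identified with $J$ by permuting coordinates. The canonical equation $Jf'=-Hg$ is written $f'=JHg$.

Let $\Gamma$ be a connected graph with $k=m+\ell\geq 1$ edges: $m$ finite edges $[0,r_e]$ and $\ell$ leads $[0,\infty)$. Loops and multiple edges are allowed. As in [S], each edge carries a real $2\times2$ matrix function $H_e\ge0$. It is integrable on bounded intervals, and it is not integrable over $e$ if $e$ is a lead. Put $\mathcal H=\bigoplus_eL^2_{H_e}$.

A *pair* $(f,g)$ consists of functions $f,g$ of finite $\mathcal H$-norm such that $f$ is locally absolutely continuous on each closed edge and $f'=JH_eg$.

A finite edge has an initial end $e^-$ and a terminal end $e^+$. A lead has only an initial end. The values of $f$ at the ends form a vector $\gamma f$ in $X=\bigoplus_{\text{ends}}\mathbb C^2$. This space carries the form
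$$\Omega(\xi,\eta)=\sum_e\xi(e^-)^*J\eta(e^-)-\sum_{e\text{ finite}}\xi(e^+)^*J\eta(e^+).$$

A *vertex condition* is a Lagrangian subspace $L\subset X$, that is, one equal to its $\Omega$-orthogonal complement. It is *local* if $L=\bigoplus_vL_v$, where $L_v$ involves only the ends at the vertex $v$. The pairs with $\gamma f\in L$ define a self-adjoint relation $S$ in $\mathcal H$ (Lemma 1).

A Hamiltonian $H$ is *definite* if no constant vector $v\neq0$ satisfies $Hv=0$ a.e. We call $H_e$ *nondegenerate* if, for every $v\ne0$, we have $H_e(x)v\ne0$ for a.e. $x$. The Hamiltonians of Schrödinger, Sturm–Liouville and Dirac equations are nondegenerate.

For a locally integrable $2n\times2n$ Hamiltonian $H\geq0$ on $[0,\infty)$ and a Lagrangian subspace $\Lambda\subset\mathbb C^{2n}$, let $S_{H,\Lambda}$ be the relation in $L^2_H$ given by $u'=JHG$, $u(0)\in\Lambda$.

**Definition.** A *local model of order $2n$* for $S$ consists of such $H$ and $\Lambda$, a measurable function $\tau:\Gamma\to[0,\infty)$, and an isometry $U:\mathcal H\to L^2_H$, such that

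* **(M1)** $U\,1_{\{\tau<t\}}=1_{[0,t)}\,U$ for all $t$;
* **(M2)** $(Uf,Ug)\in S_{H,\Lambda}$ for all $(f,g)\in S$.

Condition (M1) says that the new independent variable is a function of position on the graph. No regularity of this function is required. Regular systems on a bounded interval with separated boundary conditions are included, by extending $H$ by zero. The equivalences in [S] are local models of order $4k$.

### 1.3. New results

A *sweep* is an ordering $e_1,\dots,e_k$ of the edges together with an orientation of each finite edge. Leads always point away from their vertex. Let $D_j$ be the set of ends of $e_1,\dots,e_j$, and put
$$b_j=\dim\{\xi(e_j^-):\ \xi\in L,\ \xi|_{D_{j-1}}=0\},\qquad \nu=\min_{\text{sweeps}}\ \sum_{j=1}^kb_j .$$
We call $\sum b_j$ the *cost* of the sweep. It counts the free parameters that appear when one solves the equation edge by edge.

**Theorem A.** *Let $L$ be any vertex condition, local or not.*

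*(a) $S$ has a local model of order $2\nu$ such that*
$$S_{H,\Lambda}=\{(Uf,Ug):(f,g)\in S\}\oplus\big(\{0\}\times(\operatorname{ran}U)^\perp\big).\tag{1}$$
*Thus $S_{H,\Lambda}$ is self-adjoint, and its operator part is unitarily equivalent to that of $S$. If all $H_e$ are definite, then $H$ is definite and has deficiency indices $(\nu,\nu)$.*

*(b) If all $H_e$ are nondegenerate, every local model of $S$ has order at least $2\nu$.*

The Hamiltonian in (a) is given by formula (6) below. When the $H_e$ are definite, the resolvent formula and spectral representation of [S, Theorems 4.3 and 4.9] apply to it. They represent $S$ in $L^2(\rho)$, where $\rho$ is the measure of a $\nu\times\nu$ Weyl function. In particular, the spectral multiplicity of $S$ is at most $\nu$.

Let $\beta=m-\#\{\text{vertices}\}+1$ be the number of independent cycles. A *bridge* is a finite edge that lies on no cycle. Delete all bridges and leads, and call the remaining components, which may be single vertices, *blocks*. Let $p$ be the number of blocks that meet exactly one deleted edge. For a tree, $p$ is the number of vertices of degree one.

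Vertex conditions are of *$\delta$ type* if they are local and have the following form at each vertex of degree $d\ge2$, in suitable linear coordinates $(y_i,y_i')$ at each end:
$$y_1=\dots=y_d,\qquad y_1'+\dots+y_d'=\alpha_vy_1 .$$
Any self-adjoint condition is allowed at vertices of degree one. Kirchhoff conditions are the case $\alpha_v=0$.

**Theorem B.** *(a) Always $\nu\ge\ell$. If $L$ is local and $\Gamma$ has no loops, as in [S], then $\nu\le k$.*

*(b) For conditions of $\delta$ type,*
$$\nu=\begin{cases}\beta-1+\max(p,2),&\ell=0,\\ \beta+\ell-1+\max(p,1),&\ell\ge1.\end{cases}$$

So the order in [S] can always be at least halved. With $\delta$ conditions, $2\nu=2$ for a path, $2\nu=2p-2$ for a compact tree, and $2\nu=2k/3+4$ for a compact bridgeless cubic graph. For $\ell=0$, the number in (b) is the maximal multiplicity of [KP].

The general bound $2k$ cannot be lowered on any compact graph, even by non-local equivalences. Indeed, the Laplacian with equal edge lengths and Dirichlet conditions at all vertices has eigenvalues of multiplicity $k$, while eigenvalues of $S_{H,\Lambda}$ have multiplicity at most $n$.

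For the last theorem, consider expressions $w^{-1}(-(ay')'+qy)$ with $a,w>0$, $q=q^*$, and $a^{-1},q,w$ integrable on bounded intervals.

* A *Sturm–Liouville operator on $\Gamma$* has scalar coefficients, is limit point on the leads, and has arbitrary self-adjoint vertex conditions.
* A *limit point system of size $N$* has $N\times N$ coefficients on $[0,\infty)$ and is self-adjoint with a Lagrangian boundary condition at $0$ alone.

The absence of a condition at infinity is what [S, Theorem 6.1] achieves for canonical systems, and it is the substance of Scarbrough's question. If conditions at infinity were allowed, one could simply stretch each half of each finite edge onto $[0,\infty)$.

**Theorem C.** *Let $S$ be a Sturm–Liouville operator on a graph with $\ell\ge1$ leads.*

*(a) If a unitary map satisfying (M1) carries $S$ to a limit point system of size $N$, then $N=\nu=\ell$. For conditions of $\delta$ type, no such map exists if $\Gamma$ contains a cycle or two vertices of degree one.*

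*(b) Suppose that $a=w=1$ on at least one lead. Let $N$ be at least the spectral multiplicity of $S$, for instance $N=\nu$. Then $S$ is unitarily equivalent to a limit point system $-y''+\operatorname{diag}(q_1,\dots,q_N)y$ with continuous real potentials.*

The range of $N$ in (b) is optimal, because a system of size $N$ has spectral multiplicity at most $N$.

**Borrowed ideas.** The invariant $\nu$ is analogous to the zero forcing number [AIM] and to the minimal ranks of triangular completion problems [W]. Encoding a boundary condition by a constant tail of $H$ comes from [Re] and [S, Theorem 6.1]. Theorem B(b) uses ear decompositions [Ro], and Theorem C(b) uses the Gelfand–Levitan theorem.

## 2. Preliminaries

We use the following standard facts about a lead [Re, Chapters 2–3; BHS, Chapter 7].

* **(L1)** For any two pairs $(f,g)$ and $(\tilde f,\tilde g)$, we have $f(x)^*J\tilde f(x)\to0$ as $x\to\infty$.
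* **(L2)** For nonreal $z$, the square integrable solutions of $f'=zJH_ef$ form a one-dimensional space. For each $g\in L^2_{H_e}$, the equation $f'=JH_e(zf+g)$ has a square integrable solution.
* **(L3)** If $H_e$ is nondegenerate, every pair with $f(0)=0$ is a limit in $L^2_{H_e}\oplus L^2_{H_e}$ of pairs with compact support in $(0,\infty)$.

Integration by parts and (L1) give Green's identity
$$\langle f,\tilde g\rangle-\langle g,\tilde f\rangle=\Omega(\gamma f,\gamma\tilde f).\tag{2}$$

**Lemma 1.** *$S$ is self-adjoint.*

*Proof.* By (2), $S$ is symmetric. For nonreal $z$, let $N_z$ be the space of vectors $\gamma f$ for which $(f,zf)$ is a pair. By (L2), its dimension is $2m+\ell=\frac12\dim X$. By (2), its $\Omega$-complement is therefore $N_{\bar z}$. So the complement of $L+N_z$ is $L\cap N_{\bar z}$.

If $(h,\bar zh)$ is a pair with $\gamma h\in L$, then (2) gives $\|h\|=0$, and then $\Omega(\gamma h,\gamma f)=0$ for every pair. Hence $\gamma f\in L+N_z$ for every pair.

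Given $g\in\mathcal H$, choose a pair $(f,zf+g)$ and subtract a homogeneous solution to make $\gamma f\in L$. This shows that $S-z$ is onto for all nonreal $z$. ∎

**Reversing an edge.** Let $R=\operatorname{diag}(-1,1)$. A finite edge is reversed by $f(x)\mapsto Rf(r_e-x)$ and $H_e(x)\mapsto RH_e(r_e-x)R$. This preserves pairs, norms, $\Omega$, and the numbers $b_j$. Once a sweep is chosen, we may therefore assume that the edge coordinates follow its orientations.

**Sturm–Liouville equations.** Given a scalar or matrix Sturm–Liouville expression, let $Y$ be the $N\times2N$ solution of $-(aY')'+qY=0$ with $\binom{aY'}{Y}(0)=I$. Put $H=Y^*wY$. Then $f\mapsto y=Yf$ is unitary from $L^2_H$ onto $L^2_w$, and it commutes with multiplication by scalar functions. By variation of constants it carries pairs onto the graph of the maximal operator, with $\binom{ay'}{y}=\binom{aY'}{Y}f$; compare [S, Section 7]. In the scalar case $H$ is nondegenerate, because nontrivial solutions have isolated zeros.

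**Leads can be placed last.** A sweep lists the ends in the order $e_1^-,e_1^+,e_2^-,\dots$, where $e^+$ is omitted for leads. For an end $h$, put
$$d(h)=\dim\{\xi(h):\xi\in L,\ \xi\text{ vanishes at all earlier ends}\}.$$
Then $b_j=d(e_j^-)$ and $\sum_hd(h)=\dim L$. The cost is therefore $\dim L-\sum_{e\text{ finite}}d(e^+)$. Moving the leads to the end of the list only removes conditions from the definition of each $d(e^+)$, so it does not increase the cost.

## 3. Proof of Theorem A(a)

Fix a sweep of cost $\nu$ with the leads last. For $j\le m$, write $H_j=H_{e_j}$ and $\xi_j^\pm=\xi(e_j^\pm)$.

Treat all the leads together as one edge with index $m+1$ and Hamiltonian $H_{m+1}=\bigoplus_{\text{leads}}H_e$. Its boundary values are $\xi^-_{m+1}\in\mathbb C^{2\ell}$ and, by convention, $\xi^+_{m+1}=0$. If $\ell=0$, its coordinate space is $\{0\}$. In this section $b_{m+1}$ denotes the total cost of the leads, which equals $\dim\{\xi\in L:\xi|_{D_m}=0\}$.

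Suppose a rectangular matrix $T$ satisfies $TJT^*=J$, and put $E=JT^*J^{-1}$. Then $TE=I$, $E^*J=JT$ and $JE=T^*J$. Consequently, for all vectors $v,\tilde v,\delta,\tilde\delta$,
$$(v+E\delta)^*J(\tilde v+E\tilde\delta)-v^*J\tilde v=(Tv+\delta)^*J(T\tilde v+\tilde\delta)-(Tv)^*J(T\tilde v).\tag{3}$$

**Lemma 2.** *There are a Lagrangian subspace $\Lambda\subset\mathbb C^{2\nu}$, a linear surjection $u_0:L\to\Lambda$, and matrices $T_1,\dots,T_{m+1}$ with $T_jJT_j^*=J$ that have the following properties. Put $E_j=JT_j^*J^{-1}$ and*
$$u_j(\xi)=u_{j-1}(\xi)+E_j(\xi_j^+-\xi_j^-).$$
*Then $T_ju_{j-1}(\xi)=\xi_j^-$ for all $j$ and all $\xi\in L$. Moreover, $\Lambda\cap\bigcap_j\ker T_j=\{0\}$.*

*Proof.* We start with the zero space and add $2b_j$ dimensions at step $j$. Suppose that $\Lambda,u_0,T_1,\dots,T_{j-1}$ have been constructed in dimension $2(b_1+\dots+b_{j-1})$, with the stated properties for indices below $j$. Suppose also that $u_0$ vanishes on
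$$L'=\{\xi\in L:\xi|_{D_{j-1}}=0\}.$$
Since $\Lambda$ is isotropic, (3) gives
$$u_{j-1}(\theta)^*Ju_{j-1}(\xi)=\sum_{i<j}\big((\theta_i^+)^*J\xi_i^+-(\theta_i^-)^*J\xi_i^-\big),\qquad\theta,\xi\in L.\tag{4}$$

Let $\mathcal B=\{\xi_j^-:\xi\in L'\}$, a space of dimension $b_j$. Let the columns of $B$ be an orthonormal basis of $\mathcal B$. Put $\Pi=BB^*$ and $Q=I-\Pi$.

For $y\in\operatorname{ran}Q$, consider the vector $\eta\in X$ with $\eta_j^-=Jy$ and all other components zero. For $\xi\in L'$ we have $\Omega(\eta,\xi)=y^*\xi_j^-=0$. The $\Omega$-complement of $L'$ is the sum of $L$ and the space of vectors supported on $D_{j-1}$. Hence some $\theta_y\in L$ agrees with $\eta$ outside $D_{j-1}$. Choose $\theta_y$ to depend linearly on $y$.

By (4), the identity $\Omega(\theta_y,\xi)=0$ becomes
$$u_{j-1}(\theta_y)^*Ju_{j-1}(\xi)=y^*\xi_j^-,\qquad\xi\in L.\tag{5}$$
Define a matrix $A$ by $y^*A=u_{j-1}(\theta_{Qy})^*J$ for all $y$. Then $A=QA$, and (5) gives $Au_{j-1}(\xi)=Q\xi_j^-$. For $y,\tilde y\in\operatorname{ran}Q$, another use of (5) gives
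$$y^*AJA^*\tilde y=u_{j-1}(\theta_y)^*Ju_{j-1}(\theta_{\tilde y})=y^*J\tilde y.$$
Thus $AJA^*=QJQ$.

Now adjoin $\mathbb C^{b_j}\oplus\mathbb C^{b_j}$ with its standard form, and set
$$T_j=(A\ \ B\ \ C),\qquad C=(Q+\tfrac12\Pi)JB.$$
Then
$$T_jJT_j^*=AJA^*+CB^*-BC^*=QJQ+QJ\Pi+\Pi JQ+\Pi J\Pi=J.$$
Extend the earlier $T_i$ by zero. Replace $\Lambda$ by $\Lambda\oplus\mathbb C^{b_j}\oplus\{0\}$, and replace $u_0(\xi)$ by $(u_0(\xi),B^*\xi_j^-,0)$. The earlier identities persist, and
$$T_ju_{j-1}(\xi)=Q\xi_j^-+BB^*\xi_j^-=\xi_j^-.$$

The new $u_0$ vanishes when $\xi|_{D_j}=0$. It is onto, because the old $u_0$ vanishes on $L'$ while $\xi\mapsto B^*\xi_j^-$ maps $L'$ onto $\mathbb C^{b_j}$. Finally, if $(v,\varphi,0)\in\Lambda$ is annihilated by $T_1,\dots,T_j$, then $v=0$ by induction. Hence $B\varphi=0$, and so $\varphi=0$. ∎

**The Hamiltonian.** We have a $J$-orthogonal decomposition
$$\mathbb C^{2\nu}=\operatorname{ran}E_{m+1}\oplus\ker T_{m+1}.$$
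The Hermitian form $iv^*Jv$ has signature $(\ell,\ell)$ on the first summand, and hence $(\nu-\ell,\nu-\ell)$ on the second. In particular, $\nu\ge\ell$.

The space $u_{m+1}(L)$ lies in $\ker T_{m+1}$. It is isotropic, since (3) gives $u_{m+1}(\theta)^*Ju_{m+1}(\xi)=-\Omega(\theta,\xi)=0$. Extend it to an isotropic subspace $M\subset\ker T_{m+1}$ of dimension $\nu-\ell$. Let $P$ be the orthogonal projection onto $JM$. Then
$$\ker P=\operatorname{ran}E_{m+1}\oplus M,\qquad\operatorname{ran}(JP)=M=\ker P\cap\ker T_{m+1}.$$

Put $x_0=0$ and $x_j=r_{e_1}+\dots+r_{e_j}$. Define
$$\begin{aligned}H(x_{j-1}+x)&=T_j^*H_j(x)T_j&&(0<x<r_{e_j},\ j\le m),\\ H(x_m+x)&=T_{m+1}^*H_{m+1}(x)T_{m+1}+P&&(x>0).\end{aligned}\tag{6}$$
The map
$$F\longmapsto\big(T_jF(x_{j-1}+\cdot)\big)_{j\le m+1}\ \oplus\ PF(x_m+\cdot)$$
is an isometry from $L^2_H$ to $\mathcal H\oplus\mathcal K$, where $\mathcal K=L^2(0,\infty;\operatorname{ran}P)$. It is onto, because $T_jE_j=I$, $PE_{m+1}=0$ and $P(\ker T_{m+1})=\operatorname{ran}P$.

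Identify these two spaces, and let $U$ be the inclusion of $\mathcal H$. Explicitly,
$$(Uf)(x_{j-1}+x)=E_jf_j(x).$$
Condition (M1) holds with $\tau=x_{j-1}+x$ on edge $j$. To prove (1), and with it (M2), we must show that $S_{H,\Lambda}=S\oplus(\{0\}\times\mathcal K)$.

**The inclusion $\supset$.** Let $(f,g)$ be a pair with $\xi=\gamma f\in L$. Let $h\in\mathcal K$, and let $G\in L^2_H$ correspond to $g\oplus h$. Put
$$u(x_{j-1}+x)=u_{j-1}(\xi)+E_j(f_j(x)-\xi_j^-),$$
and on the last interval add $\int_0^xJh$, which takes values in $M$.

Then $u$ is continuous and $u(0)\in\Lambda$. Since $E_jJ=JT_j^*$, we have $u'=JHG$. Moreover $T_ju=f_j$ on the $j$-th interval, and $Pu=0$ on the last. So $u$ represents $f\oplus0$.

**The inclusion $\subset$.** Let $u,G\in L^2_H$ satisfy $u'=JHG$ and $u(0)\in\Lambda$. The functions $f_j=T_ju(x_{j-1}+\cdot)$ and $g_j=T_jG(x_{j-1}+\cdot)$ form a pair, because $T_jJT_j^*=J$ and $T_{m+1}JP=0$.

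On the last interval $PJH=0$. So $Pu$ is constant and square integrable there, and hence zero.

Put $\xi=\gamma f$, $v_j=u(x_j)$ for $0\le j\le m$, and $v_{m+1}=v_m-E_{m+1}\xi^-_{m+1}$. Then $v_0\in\Lambda$ and $v_{m+1}\in\ker P\cap\ker T_{m+1}=M$. Since $u'=E_jf_j'$ on the bounded intervals,
$$T_jv_{j-1}=\xi_j^-,\qquad v_j=v_{j-1}+E_j(\xi_j^+-\xi_j^-)\qquad(1\le j\le m+1).$$
For every $\theta\in L$, summing (3) over $j$ gives
$$-\Omega(\theta,\xi)=u_{m+1}(\theta)^*Jv_{m+1}-u_0(\theta)^*Jv_0=0.$$
Thus $\xi\in L$, and (1) is proved.

If $\ell=0$, the same proof shows that $S$ is unitarily equivalent to the system on $[0,x_m]$ with $u(0)\in\Lambda$ and $u(x_m)\in M$.

**Definiteness.** Suppose that all $H_e$ are definite and that $Hv=0$ a.e. Then $T_jv=0$ for all $j$, and $Pv=0$. Hence $v$ is $J$-orthogonal to every $\operatorname{ran}E_j$ and to $M\supset u_{m+1}(L)$. It is therefore $J$-orthogonal to $u_0(L)=\Lambda$. So $v\in\Lambda$, and $v=0$ by Lemma 2.

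Since $H$ is definite, evaluation at $0$ is well defined on the maximal relation and maps it onto $\mathbb C^{2\nu}$. The self-adjoint restriction $S_{H,\Lambda}$ therefore has codimension $\nu$ in the maximal relation. So the deficiency indices are $(\nu,\nu)$. ∎

## 4. Proof of Theorem A(b)

Fix a local model of order $2n$. We find a subspace of codimension at most $n$ in $S$ on which $f$ depends causally on $g$. We then construct a space of pairs of dimension at least $\nu$ whose nonzero elements all violate causality. Statements that a function vanishes on a set are meant in the weighted $L^2$ sense.

Nondegeneracy implies that $\int_ZH_e$ is invertible for every bounded set $Z\subset e$ of positive measure. Thus, by taking $g=1_Zv$ with a suitable constant $v$, we can give a solution of $f'=JH_eg$ any prescribed increment across $Z$. We call this *steering on $Z$*.

**Step 1: causality.** Put $(\mathcal VG)(x)=\int_0^xJHG$. This operator is bounded on $L^2_H(0,t)$ for every finite $t$. By (M2), each $(f,g)\in S$ satisfies
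$$Uf=c+\mathcal VUg\quad\text{for some }c\in\Lambda.\tag{7}$$
Hence $S_0=\{(f,g)\in S:Uf=\mathcal VUg\}$ has codimension at most $n$ in $S$. By (M1),
$$(f,g)\in S_0,\quad g=0\text{ on }\{\tau<t\}\quad\Longrightarrow\quad f=0\text{ on }\{\tau<t\}.\tag{8}$$

Put $t_e=\operatorname{ess\,inf}_e\tau$.

**Step 2: on a lead $e$, there is a finite $s$ with $\operatorname{ess\,inf}_{[0,s]}\tau=t_e$.** Suppose not. The spaces
$$\mathcal N_t=\{c\in\mathbb C^{2n}:Hc=0\text{ a.e. on }(0,t)\}$$
decrease as $t$ increases. So there is $t^*>t_e$ with $\mathcal N_t=\mathcal N_{t^*}$ for all $t\in(t_e,t^*]$.

Let $(f,g)$ be a pair with compact support in the open lead. It belongs to $S$. By assumption it vanishes on $\{\tau<t\}$ for some $t\in(t_e,t^*]$. The constant in (7) therefore lies in $\mathcal N_t=\mathcal N_{t^*}$, and so
$$Uf=\mathcal VUg\quad\text{in }L^2_H(0,t^*).\tag{9}$$
By (L3), identity (9) extends to all pairs supported on $e$ with $f(0)=0$.

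Let $\psi\neq0$ be a square integrable solution of $\psi'=iJH_e\psi$. Steering on $[0,1]$ gives a pair with $f(0)=0$ and $(f,g)=(\psi,i\psi)$ on $[1,\infty)$. Choose $t\in(t_e,t^*]$ such that $\tau\ge t$ a.e. on $[0,1]$.

By (9), $u=\mathcal VUg$ solves $u'=iJHu$ on $(0,t)$, with $u(0)=0$. So $u=0$ there, and $f=0$ on $\{\tau<t\}$. Consequently $H_e\psi=0$ on a set of positive measure.

On the other hand, Green's identity gives
$$\psi(x)^*J\psi(x)=2i\int_x^\infty\psi^*H_e\psi .$$
The integral is nonzero, since otherwise $\psi$ would be a nonzero constant in $\ker H_e$ a.e. on $(x,\infty)$. Thus $\psi(x)$ is never a multiple of a real vector. Since $H_e$ is real, $H_e(x)\psi(x)=0$ forces $H_e(x)=0$. This contradicts nondegeneracy.

**Step 3: a sweep determined by $\tau$.** Orient each finite edge so that $\tau$ has essential infimum $t_e$ on its first half. Together with Step 2, this gives an interior point $s_e$ on every edge with
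$$\operatorname{ess\,inf}_{[0,s_e]}\tau=t_e.$$
Order the edges so that $t_{e_1}\le\dots\le t_{e_k}$.

By (M1), $U1_{\{\tau=t\}}=1_{\{t\}}U=0$. Since $U$ is an isometry, the level sets of $\tau$ are null, and so $\tau>t_e$ a.e. on $e$. We can therefore choose $\varepsilon>0$ and bounded sets $Z_e\subset e$ of positive measure, lying to the right of $s_e$, on which $\tau\ge t_e+\varepsilon$.

For $\xi\in L$, define $(f^\xi,g^\xi)\in S$ as follows. On each edge, start at $\xi(e^-)$ and steer on $Z_e$ to $\xi(e^+)$, or to $0$ if $e$ is a lead. This pair depends linearly on $\xi$.

Choose subspaces $W_j\subset\{\xi\in L:\xi|_{D_{j-1}}=0\}$ of dimension $b_j$ on which $\xi\mapsto\xi(e_j^-)$ is injective. Their sum $W$ is direct, so $\dim W\ge\nu$.

Let $0\ne\xi\in W$, and let $j$ be the index of its first nonzero summand. Then $\xi|_{D_{j-1}}=0$ and $\xi(e_j^-)\ne0$. The function $g^\xi$ is supported in $\bigcup_{i\ge j}Z_{e_i}$, so it vanishes on $\{\tau<t_{e_j}+\varepsilon\}$.

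But $f^\xi$ equals the nonzero constant $\xi(e_j^-)$ on $[0,s_{e_j}]$, and this interval meets $\{\tau<t_{e_j}+\varepsilon\}$ in a set of positive measure. By nondegeneracy and (8), $(f^\xi,g^\xi)\notin S_0$.

Thus $W$ embeds in $S/S_0$, and $n\ge\nu$. ∎

## 5. Proof of Theorem B

For local conditions, $d(h)$ depends only on the earlier ends at the vertex of $h$.

**(a)** The inequality $\nu\ge\ell$ was proved in Section 3. For the upper bound, go through the vertices in any order. At each vertex $v$, list the $k_v$ edges at $v$ that have not yet been listed, and orient them away from $v$.

There are no loops, so the total cost of these edges is the dimension of the subspace of $L_v$ that vanishes at the previously listed ends. This subspace is isotropic in a nondegenerate space of dimension $2k_v$. Its dimension is therefore at most $k_v$. Summing over $v$ gives $\nu\le k$.

**(b)** Let $h$ be the $i$-th listed end at a vertex $v$. The form of the $\delta$ condition gives
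$$d(h)=1+1_{\{i=1\}}-1_{\{i=\deg v\}}.$$
This also holds when $\deg v=1$.

Call $v$ a *source* if its first listed end is initial, and a *sink* if its last listed end is terminal. A vertex may be both. Let $s$ be the number of sources plus the number of sinks. Summing $d(h)$ over the initial ends shows that the cost is
$$k-\#\{\text{vertices}\}+s=\beta+\ell-1+s.$$
It remains to show that the minimum of $s$ is $\max(p,2)$ if $\ell=0$, and $\max(p,1)$ otherwise.

*Lower bound.* The first end in the list gives a source. If $\ell=0$, the last end gives a sink.

Suppose that a block contains neither a source nor a sink. The first end located in the block is then terminal, so its edge enters the block from outside. The last end located in the block is initial, so its edge is a lead or leaves the block. The block thus meets at least two deleted edges. Hence $s\ge p$.

*Upper bound: a first subgraph.* We begin by sweeping a connected subgraph $\Gamma_0$ that contains all bridges and leads. If there are none, take a single edge, for which $s=2$.

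Otherwise take a spanning tree together with the leads. Repeatedly remove any vertex of degree one whose edge is neither a bridge of $\Gamma$ nor a lead, together with that edge. Call the result $\Gamma_0$.

A simple path between two vertices of one block uses no bridge. So $\Gamma_0$ meets each block in a connected set. It follows that a vertex of degree one in $\Gamma_0$ is the only vertex of $\Gamma_0$ in its block, and that this block meets exactly one deleted edge. Thus $\Gamma_0$ has at most $p$ vertices of degree one.

Root $\Gamma_0$ at one of them, or at any vertex if there are none. Orient the edges away from the root, and list them by increasing combinatorial distance from it. The root is the only source, and the sinks are the other vertices of degree one. So $s\le\max(p,1)$.

*Upper bound: adding the other edges.* Suppose a connected subgraph $\Gamma'$ with $\Gamma_0\subset\Gamma'\ne\Gamma$ has been swept. Some unused edge meets $\Gamma'$, and it lies on a cycle. Following this cycle gives a path of unused edges whose endpoints $v,v'$ lie in $\Gamma'$ and whose interior vertices do not. Possibly $v=v'$.

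To each vertex of $\Gamma'$, assign a gap in the list of edges. It is the gap just before the first edge at that vertex if the vertex is a source, and just after that edge otherwise. Name the endpoints so that the gap of $v$ is not later than the gap of $v'$. Orient the path from $v$ to $v'$, and insert its edges consecutively in the gap of $v$. Then:

* The interior vertices of the path are neither sources nor sinks.
* If $v$ was not a source, its first end precedes the insertion. So $v$ does not become a source.
* If $v'$ was not a sink, its last end is initial and therefore lies after the gap of $v'$. So $v'$ does not become a sink.

Adding an initial end cannot create a sink, and adding a terminal end cannot create a source. Hence $s$ does not increase. Repeat until $\Gamma'=\Gamma$. ∎

## 6. Proof of Theorem C(a)

Let $U$ carry $S$ to the limit point system $\tilde S$. Writing both operators as canonical systems, as in Section 2, gives a local model of order $2N$. So $N\ge\nu\ge\ell$. We prove that $N\le\ell$.

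First, $\tau$ is essentially bounded near every point $x_0$ of every closed edge. Suppose this fails at $x_0$. Since $\tilde S$ is limit point, its compactly supported domain elements form a core. So the elements $y\in\operatorname{dom}S$ that vanish on $\{\tau>t\}$ for some $t$ form a core for $S$.

Each such $y$ has zeros accumulating at $x_0$, whence $y(x_0)=(ay')(x_0)=0$. These Cauchy data are continuous in the graph norm, so they vanish on all of $\operatorname{dom}S$. If $x_0$ is an interior point, this contradicts steering. If $x_0$ is an end, the whole copy of $\mathbb C^2$ at that end is $\Omega$-orthogonal to $L$. It then lies in $L$, which is impossible because $L$ is isotropic.

By compactness, $U$ therefore maps the space $\mathcal D$ of boundedly supported $L^2_w$ functions on $\Gamma$ to boundedly supported functions.

Let the $N$ columns of $\Psi$ be a basis of the solutions of the system at $z=-i$ that satisfy the boundary condition at $0$. With $\tilde w$ the weight of the system, define
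$$c:\mathcal D\to\mathbb C^N,\qquad c(g)=\int_0^\infty\Psi^*\tilde w\,Ug .$$
This map is onto. Indeed, $U(1_{\{\tau<1\}}\mathcal D)$ is dense in $L^2_{\tilde w}(0,1)$, and the columns of $\Psi$ are linearly independent in that space.

For $g\in\mathcal D$, the function $(S-i)^{-1}g$ is eventually a multiple of the Weyl solution on each lead. So the $g\in\mathcal D$ with $(S-i)^{-1}g\in\mathcal D$ form a subspace of codimension at most $\ell$. For such $g$ we have $Ug=(\tilde S-i)y$ with $y$ compactly supported, and integration by parts gives $c(g)=0$. Hence $N\le\ell$.

For conditions of $\delta$ type, Theorem B shows that $\nu=\ell$ requires $\beta=0$ and $p\le1$. This gives the last assertion. ∎

## 7. Proof of Theorem C(b)

We use the following case of the Gelfand–Levitan theorem, in Marchenko's form [Ma, Section 2.3]; see also [LG].

**Theorem GL.** *Let $\rho$ be a positive measure on $\mathbb R$ such that $\int_{\lambda<0}e^{x\sqrt{|\lambda|}}d\rho<\infty$ for all $x$ and $\int_{\lambda\ge0}(1+\lambda)^{-1}d\rho<\infty$. Suppose that:*

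* **(G1)** *$\Phi(x)=\int\lambda^{-1}(1-\cos\sqrt\lambda\,x)\,d\rho(\lambda)$ is smooth on $[0,\infty)$, and $\Phi'(0+)=1$.*
* **(G2)** *If $f\in L^2(0,\infty)$ has bounded support and $\int f(x)\cos\sqrt\lambda\,x\,dx=0$ for $\rho$-a.e. $\lambda$, then $f=0$.*

*Then there are a continuous real function $q$ and $\alpha\in\mathbb R$ with the following property. If $-\varphi''+q\varphi=\lambda\varphi$, $\varphi(0)=1$ and $\varphi'(0)=\alpha$, then $\mathcal Ff=\int f(x)\varphi(x,\cdot)\,dx$ extends to an isometry $L^2(0,\infty)\to L^2(\rho)$.*

By the transformation operator [Ma, Section 1.2], the $\mathcal F$-images of boundedly supported $L^2$ functions are exactly the cosine transforms of such functions.

Call a measure $\mu$ *asymptotically dense* if, for every $\varepsilon>0$, we have $\mu([\kappa^2,(\kappa+\varepsilon)^2))>0$ for all large $\kappa$.

**Step 1: the spectrum of $S$.** On a lead with $a=w=1$, let $y$ solve $-y''+qy=\kappa^2y$ with $y(0)=1$ and $y'(0)=i\kappa$. Uniformly on bounded intervals,
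$$y=e^{i\kappa x}+O(1/\kappa),\qquad y'=i\kappa e^{i\kappa x}+O(1).$$
For $0\neq\chi\in C_c^\infty(0,\infty)$, we have $\chi y\in\operatorname{dom}S$ and $(S-\kappa^2)\chi y=-\chi''y-2\chi'y'$. Hence
$$\limsup_{\kappa\to\infty}\kappa^{-1}\operatorname{dist}(\kappa^2,\operatorname{spec}S)\le2\|\chi'\|_2/\|\chi\|_2 .$$
The right side can be made arbitrarily small. So a measure of maximal spectral type for $S$ is asymptotically dense.

**Step 2: reduction to one measure.** By the spectral theorem, $S$ is equivalent to multiplication by $\lambda$ in $\bigoplus_{i=1}^NL^2(\mu_i)$. Here the $\mu_i$ are finite, possibly zero, and $\mu_1$ has maximal spectral type.

Choose $0<s_r\uparrow\infty$ with $s_{r+1}-s_r\to0$ and $\mu_1([s_r^2,s_{r+1}^2))>0$. On the $r$-th of these intervals, permute the $N$ measures cyclically $r$ times. This does not change the unitary equivalence class. Each new measure gives positive mass to one of any $N$ consecutive intervals, so it is asymptotically dense.

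It therefore suffices to realize multiplication by $\lambda$ in $L^2(\mu)$, for one finite asymptotically dense measure $\mu$, as a scalar limit point Schrödinger operator.

**Step 3: an equivalent measure satisfying (G1) and (G2).** For $j\ge1$, choose a real even Schwartz function $K_j$ whose Fourier transform equals $1$ on $[-j,j]$. Choose reciprocals of integers $\delta_j\downarrow0$ such that
$$\sum_j\delta_j\big(\|K_j\|_1+\|K_j'\|_1+\|K_j''\|_1\big)\le\tfrac13 .$$

Let $\tilde\mu$ be the even measure obtained from $\mu|_{(0,\infty)}$ by the maps $\lambda\mapsto\pm\sqrt\lambda$. Choose integers $1\le R_1<R_2<\cdots$ such that $\tilde\mu([\kappa,\kappa+\delta_j))>0$ whenever $\kappa\ge R_j$. Divide $[R_j,R_{j+1})$ into half-open cells of length $\delta_j$, and reflect these cells to the negative axis.

Define an even measure $\sigma$ on $\{|\kappa|\ge R_1\}$ by rescaling $\tilde\mu$ on each cell so that the mass of the cell equals its length. Let $\omega_j$ be the restriction of $\sigma-d\kappa$ to $\{R_j\le|\kappa|<R_{j+1}\}$. Comparing the two measures cell by cell gives, for $F\in C^1(\mathbb R)$,
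$$\Big|\int F\,d\omega_j\Big|\le\delta_j\int|F'|.\tag{10}$$

Consider the Banach space of real even $C^1$ functions with finite norm $\|h\|=\max(\|h\|_\infty,\|h'\|_\infty)$. By (10), the operator
$$\mathcal Ah=\sum_jK_j*(h\omega_j)$$
has norm at most $1/3$ on this space. Thus $h=(I+\mathcal A)^{-1}1$ satisfies $\frac12\le h\le\frac32$. Since $h-1=-\mathcal Ah$, we have the following identity of tempered distributions:
$$h\sigma-d\kappa=\sum_j\big(h\omega_j-K_j*(h\omega_j)\big)-h\,1_{\{|\kappa|<R_1\}}\,d\kappa .$$

The $j$-th summand has Fourier transform $(1-\hat K_j)\widehat{h\omega_j}$. This function is smooth, because $\omega_j$ has compact support, and it vanishes on $[-j,j]$. The sum of these transforms is locally finite. Hence the Fourier transform of $h\sigma-d\kappa$ is a smooth function.

Define $\rho$ on $[R_1^2,\infty)$ as the image of $\pi^{-1}h\sigma$ under $\kappa\mapsto\kappa^2$. On $(-\infty,R_1^2)$, put $d\rho=e^{-\lambda^2}d\mu$. Then $\rho$ and $\mu$ have the same null sets, and $\rho$ satisfies the integrability conditions of Theorem GL. Moreover,
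$$\Phi(x)-|x|=\frac1\pi\int_{\mathbb R}\frac{1-\cos\kappa x}{\kappa^2}\,(h\,d\sigma-d\kappa)+\int_{\lambda<R_1^2}\frac{1-\cos\sqrt\lambda\,x}{\lambda}\,d\rho .$$
The first term is continuous and has a smooth distributional second derivative. The second term is entire. So $\Phi(x)-|x|$ is smooth and even, which proves (G1).

A nonzero cosine transform as in (G2) is entire of exponential type in $\kappa=\sqrt\lambda$. It therefore has $O(R)$ zeros in $[0,R]$. Since $\delta_j\to0$, it cannot vanish on $\operatorname{supp}\sigma$. This proves (G2).

Let $q$, $\alpha$ and $\mathcal F$ be given by Theorem GL.

**Step 4: surjectivity and the limit point property.** Let $\mathcal C$ be the space of functions $\int_{\mathbb R}\phi(x)\cos\sqrt\lambda\,x\,dx$ with even $\phi\in C_c^\infty(\mathbb R)$. Then $\lambda\mathcal C\subset\mathcal C$, and each element of $\mathcal C$ is the $\mathcal F$-image of a boundedly supported function. We claim that $(\lambda\pm i)\mathcal C$ is dense in $L^2(\rho)$ for each sign.

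Fix $t>0$ and an even $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $F_r\in\mathcal C$ be the transform of $\chi(x/r)(4\pi t)^{-1/2}e^{-x^2/4t}$. Then $F_r(\lambda)\to e^{-t\lambda}$ as $r\to\infty$. Uniformly in $r\ge1$,
$$|F_r(\lambda)|\le e^{-t\lambda}\quad(\lambda<0),\qquad|F_r(\lambda)|\le C_t(1+\lambda)^{-2}\quad(\lambda\ge0).$$
By dominated convergence, $(\lambda\pm i)e^{-t\lambda}$ lies in the closure of $(\lambda\pm i)\mathcal C$.

If $G\in L^2(\rho)$ is orthogonal to this closure, then $\int e^{-t\lambda}(\lambda\pm i)\overline G\,d\rho=0$ for all $t>0$. By analyticity the same holds for $\operatorname{Re}t>0$. Fourier uniqueness on the line $\operatorname{Re}t=1$ gives $G=0$. This proves the claim.

It follows that $\mathcal F$ is unitary. It also follows that the self-adjoint operator $A=\mathcal F^{-1}\lambda\mathcal F$ has the core $\mathcal F^{-1}\mathcal C$, which consists of boundedly supported functions.

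Let $A_0$ be $-d^2/dx^2+q$ on the boundedly supported functions in $W^{2,2}(0,\infty)$ with $y'(0)=\alpha y(0)$. Integration by parts gives $A_0\subset A$, and therefore $A\subset A_0^*$. Now $A_0^*$ is the maximal operator with this boundary condition, so its boundedly supported domain elements lie in $\operatorname{dom}A_0$. Hence the core $\mathcal F^{-1}\mathcal C$ lies in $\operatorname{dom}A_0$, and
$$A=\overline{A_0}=A_0^* .$$
Thus $A$ is a limit point Schrödinger operator. Since $\rho$ and $\mu$ have the same null sets, $A$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\mu)$. ∎
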